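\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\Dg}{\overrightarrow{\triangle}_g}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The constraint system with arbitrary mean curvature]{Existence and stability for the Einstein-Lichnerowicz constraint system with arbitrary mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conformal method for the Einstein-scalar field constraint equations on closed manifolds, for metrics without conformal Killing fields and with no assumption on the mean curvature. We leave the additive constant in the mean curvature free, and prescribe instead the volume or a higher Lebesgue norm of the conformal factor. The resulting system is stable for all physics data. For nonnegative potentials, vacuum included, we prove that it is solvable for all data if and only if the manifold carries no metric of positive scalar curvature. This holds for oriented manifolds of dimension $3$, $5$ or $6$, and for simply connected manifolds of any higher dimension. The criterion is topological: a negative Yamabe invariant is not enough. In dimension $4$ a nonzero Seiberg-Witten invariant ensures solvability, which therefore depends on the smooth structure.
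\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge 3$ and let $V\in C^\infty(\RR)$. Cauchy data on $M$ for the Einstein equations, coupled to a scalar field with potential $V$, consist of a metric $\tilde g$, a symmetric $2$-tensor $\tilde K$ and two functions $\tilde\psi,\tilde\pi$. They must satisfy the constraint equations
\begin{equation}\label{constraints}
\left\{\begin{aligned}
&R_{\tilde g}+(\tr_{\tilde g}\tilde K)^2-|\tilde K|_{\tilde g}^2=\tilde\pi^2+|\nabla\tilde\psi|_{\tilde g}^2+2V(\tilde\psi),\\
&\dv_{\tilde g}\tilde K-d\tr_{\tilde g}\tilde K=\tilde\pi\,d\tilde\psi .
\end{aligned}\right.
\end{equation}
The vacuum equations with cosmological constant $\Lambda$ correspond to $\tilde\psi=\tilde\pi=0$ and $V\equiv\Lambda$. All data in this paper are smooth. We write
\[
N=\frac{2n}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad \kappa=\frac{n-1}{n}.
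\]

The conformal method starts from a metric $g$ and from \emph{physics data} $D=(\psi,\pi,\tau,\sigma)$, made of three functions and a trace-free, divergence-free symmetric tensor $\sigma$. One sets
\begin{equation}\label{ansatz}
(\tilde g,\tilde K,\tilde\psi,\tilde\pi)=\Big(\vp^{N-2}g,\ \frac{\tau}{n}\vp^{N-2}g+\vp^{-2}(\sigma+\Lg W),\ \psi,\ \vp^{-N}\pi\Big),
\end{equation}
where $\vp>0$, $W$ is a $1$-form and $\Lg W_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\dv_gW)g_{ij}$. With $\triangle_g=-\dv_g\nabla$ and $\Dg=-\dv_g\Lg$, the constraints become the Einstein-Lichnerowicz system
\begin{equation}\label{CD}\tag{$C_D$}
\left\{\begin{aligned}
&a\triangle_g\vp+(R_g-|\nabla\psi|_g^2)\vp=\big(2V(\psi)-\kappa\tau^2\big)\vp^{N-1}+\frac{|\sigma+\Lg W|_g^2+\pi^2}{\vp^{N+1}},\\
&\Dg W=-\kappa\vp^N\nabla\tau-\pi\nabla\psi .
\end{aligned}\right.
\end{equation}
\emph{We always assume that $g$ has no nonzero conformal Killing field.} This is true of generic metrics \cite{BCS}.

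\medskip

Premoselli \cite{Pre} calls the passage from physics data to space-times through \eqref{CD} the Choquet-Bruhat-Geroch-Lichnerowicz (CBGL) formalism, and asks whether it is robust. Following \cite{DH,DP}, he proves that \eqref{CD} is stable on locally conformally flat manifolds for generic \emph{focusing} data, those with $2V(\psi)>\kappa\tau^2$. Such data force $R_{\tilde g}>0$. They therefore produce no solution on a manifold without a metric of positive scalar curvature, and in particular on any aspherical $3$-manifold. In the other regimes, and already in vacuum, the method behaves badly once the mean curvature $\tau$ is far from constant: solutions may be absent, multiple or unbounded \cite{MaxModel,Ngu,DHKM,CN}. This leads to the following question.

\medskip
\noindent\textbf{Question:} \emph{is there a form of the conformal method that has solutions, and is stable, for every choice of the physics data?}
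\medskip

We show that on a large class of manifolds it is enough to change the status of one real number. Mean curvature and volume are canonically conjugate \cite{York}, and we exchange the constant part of the first for the second. Given $q\ge N$ and $v>0$, we look for a triple $(\vp,W,c)$, with $c\in\RR$, such that
\begin{equation}\label{CDv}\tag{$C_D^v$}
(\vp,W)\text{ solves \eqref{CD} with $\tau+c$ in place of $\tau$, and }\int_M\vp^q\,dv_g=v .
\end{equation}
We call $\int_M\vp^qdv_g$ the \emph{size} of the solution. For $q=N$ it is the volume of $\tilde g$. We say that $q$ is \emph{admissible} if $q>N$, or if $q=N$ and $V(\psi)\le0$. In vacuum, with $\Lambda=0$, we may thus prescribe the volume itself. Nothing is lost by passing to \eqref{CDv}, since a solution of \eqref{CD} solves \eqref{CDv} with $c=0$ for one value of $v$. Our main result determines when \eqref{CDv} is always solvable.

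\begin{theo}\label{main}
Let $M$ be oriented of dimension $3$, $5$ or $6$, or simply connected of dimension $n\ge5$. The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ carries no metric of positive scalar curvature.
\item[(ii)] For every metric $g$ without conformal Killing fields, every potential $V\ge0$, all physics data $D$, every admissible $q$ and every $v>0$, system \eqref{CDv} has a solution.
\end{enumerate}
When they hold and $V(\psi)>0$, there are at least two solutions. When they fail, \eqref{CDv} has no solution for a nonempty open set of vacuum data whose metrics have negative Yamabe invariant.
\end{theo}

In (ii) the function $\tau$ may oscillate arbitrarily, and no smallness or non-vanishing condition is imposed on $\sigma$, $\pi$ or $v$. Stability holds on every closed manifold and for potentials of any sign.

\begin{theo}\label{stab}
Let $g_\alpha\to g$ in $C^2$, $(\psi_\alpha,\tau_\alpha)\to(\psi,\tau)$ in $C^1$, $(\pi_\alpha,\sigma_\alpha)\to(\pi,\sigma)$ in $C^0$, $V_\alpha\to V$ in $C^0_{loc}$ and $v_\alpha\to v>0$. Let $q$ be admissible for the limiting data, and let $(\vp_\alpha,W_\alpha,c_\alpha)$ solve $(C_{D_\alpha}^{v_\alpha})$ for $g_\alpha$ and $V_\alpha$. Then a subsequence converges in $C^{1,\eta}\times C^{1,\eta}\times\RR$, for every $\eta<1$, to a solution of \eqref{CDv}.
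\end{theo}

On a manifold without positive scalar curvature, each conformal class contains a metric of constant scalar curvature which is unique up to scale. A conformal Killing field therefore gives rise to a circle action. Closed hyperbolic manifolds have no circle action, so for them no hypothesis remains.

\begin{corol}
Let $M$ be a closed oriented hyperbolic $3$-manifold and let $V\ge0$. For every metric, all physics data, every admissible $q$ and every $v>0$, the set of solutions of \eqref{CDv} is nonempty and compact. It depends upper semicontinuously on the data.
\end{corol}

Dimension $4$ needs a different argument.

\begin{theo}\label{four}
Let $M$ be an oriented $4$-manifold with $b^+(M)\ge2$ and with a nonzero Seiberg-Witten invariant. Then statement {\rm(ii)} of Theorem \ref{main} holds.
\end{theo}

For example, (ii) holds on a smooth quintic surface in $\mathbb{CP}^3$. It fails on the homeomorphic manifold $9\,\mathbb{CP}^2\#44\,\overline{\mathbb{CP}}{}^2$, which carries positive scalar curvature (see Proposition \ref{nonex}). Finally, on an arbitrary manifold one of the two conjugate problems is solvable.

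\begin{theo}\label{alt}
Let $M$ and $V$ be arbitrary, let $(\pi,\sigma)\not\equiv0$, let $q$ be admissible and let $v>0$. If \eqref{CDv} has no solution, then \eqref{CD} has a solution for the mean curvature $\tau+c$, for every $c\in\RR$.
\end{theo}

\medskip

Let us compare these statements with earlier work. For constant $\tau$ the vacuum problem was settled by Isenberg \cite{Ise}, and the answer depends on the sign of the Yamabe invariant of $g$. Far from constant mean curvature, existence is known for small $\sigma$ when this invariant is positive (Holst-Nagy-Tsogtgerel \cite{HNT}, Maxwell \cite{Max}, see also Coudray-Gicquaud \cite{CG}), and under a further condition when it vanishes (Gicquaud \cite{GicNull}). For a negative invariant, the results that we know of require either that $\tau$ be close to a constant, or that $\tau$ have no zero and that the limit equation of Dahl-Gicquaud-Humbert \cite{DGH} have no nontrivial solution. Theorem \ref{main} needs neither condition. Its last assertion shows that the Yamabe invariant, which decides the question when $\tau$ is constant, no longer does so in general.

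We do not prescribe $c$, and we make no claim of uniqueness. For small $v$ the solutions typically have $|c|$ large, and they then belong to the classical near-constant mean curvature theory. The new solutions are those of large size, which leave that regime. Proposition \ref{unstable} makes this precise. It also shows that the exchange of $c$ for $v$ cannot be avoided: on the manifolds above, \eqref{CD} is unstable at some point of every line $\tau+\RR$.

\medskip

The proof follows a branch of solutions of \eqref{CD} as $c$ decreases from $+\infty$. If the branch never reaches size $v$, it continues to $c=-\infty$. It then deforms an everywhere expanding universe into an everywhere contracting one, through data satisfying the dominant energy condition. We rule this out by a topological obstruction. The use of this obstruction in place of an a priori estimate is the main idea of the paper.

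Several ingredients have precedents. That an integral bound on $\vp$ controls a solution goes back to \cite{DGH,GN,GicUniq}. Degree theory was applied to the conformal method by Anderson \cite{And}, and Maxwell \cite{MaxDrift} singled out a mean value of $\tau$ as the momentum conjugate to the volume. The obstruction to deforming expanding data into contracting data was discovered by Gl\"ockle \cite{Glo1,Glo2} for spin manifolds that are enlargeable or have nonzero $\alpha$-invariant, which covers dimension $3$; see also \cite{AG}. Here we extend it to all oriented manifolds of dimension $5$ or $6$ without positive scalar curvature, and to the Seiberg-Witten obstruction in dimension $4$. Gicquaud and Gl\"ockle \cite{GG} list the topology of the space of initial data in dimensions $4$ and $5$ as open.

Section \ref{frame} states two results for a general class of systems, and Section \ref{apriori} proves them. Section \ref{existence} proves the existence statements, assuming the obstruction, which is established in Section \ref{obstruction}. Section \ref{sharp} contains the instability and non-existence results. Section \ref{SW} contains a vanishing result used in dimension $4$.

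\section{A PDE framework}\label{frame}

We consider, for $u>0$, a $1$-form $W$ and $c\in\RR$, the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&a\triangle_gu+hu+\kappa(\tau+c)^2u^{N-1}=fu^{N-1}+\frac{b+|U+\Lg W|_g^2}{u^{N+1}},\\
&\Dg W=u^NX+Y .
\end{aligned}\right.
\end{equation}
Here $g$ has no conformal Killing field, $h,\tau,f,b$ are functions with $b\ge0$, the tensor $U$ is trace-free and divergence-free, and $X,Y$ are $1$-forms. The second equation determines $W$ from $u$, so we often write solutions as $(u,c)$. The exponent $q$ is called admissible if $q>N$, or if $q=N$ and $f\le0$. A sequence of coefficients is said to converge if the metrics converge in $C^2$ and the other coefficients converge in $C^0$, the limit being again as above. The physical system is the case
\begin{equation}\label{phys}
\begin{gathered}
h=R_g-|\nabla\psi|_g^2,\qquad f=2V(\psi),\qquad b=\pi^2,\\
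U=\sigma,\qquad X=-\kappa\nabla\tau,\qquad Y=-\pi\nabla\psi .
\end{gathered}
\end{equation}

\begin{theo}\label{compact}
Let $(u_\alpha,W_\alpha,c_\alpha)$ solve \eqref{sys} for a convergent sequence of coefficients. Let $q$ be admissible for the limit, and assume that the sizes $\int_Mu_\alpha^q\,dv_{g_\alpha}$ are bounded. Assume also one of the following:
\begin{enumerate}
\item[(a)] the sizes are bounded away from zero;
\item[(b)] $(c_\alpha)$ is bounded, and the limiting coefficients satisfy $(b,U)\not\equiv0$.
\end{enumerate}
Then a subsequence converges in $C^{1,\eta}\times C^{1,\eta}\times\RR$, for every $\eta<1$, to a solution $(u,W,c)$ of the limiting system with $u>0$.
\end{theo}

If the coefficients converge in $C^\infty$, then so does this subsequence, by elliptic regularity.

\begin{theo}\label{branch}
Fix coefficients with $(b,U)\not\equiv0$, an admissible $q$, and $v>0$. For every sufficiently large $c_1$ there is a connected set $\Gamma\subset C^\infty(M)\times[-c_1,c_1]$ of solutions $(u,c)$ of \eqref{sys} such that:
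\begin{enumerate}
\item $\Gamma$ contains a solution with $c=c_1$;
\item $\Gamma$ contains a solution of size $v$, or a solution with $c=-c_1$.
\end{enumerate}
The same is true with $c_1$ and $-c_1$ exchanged.
\end{theo}

Theorem \ref{stab} is case (a) of Theorem \ref{compact}. Theorem \ref{alt} follows from Theorem \ref{branch}: if there is no solution of size $v$, the projection of $\Gamma$ covers $[-c_1,c_1]$, and $c_1$ is arbitrarily large.

\section{Proof of Theorems \ref{compact} and \ref{branch}}\label{apriori}

We take a convergent sequence of coefficients and omit the index $\alpha$. The letter $C$ denotes constants that do not depend on $\alpha$. For the limiting metric, $\Dg:W^{2,p}\to L^p$ is an isomorphism for $1<p<\infty$. The operators of the sequence converge to it in norm. Hence, for $\alpha$ large,
\begin{equation}\label{lame}
\|\Lg W\|_{L^\infty}\le C_0\|u^NX+Y\|_{L^{2n}},
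\end{equation}
where $C_0$ depends only on the limiting metric. We write $m=\max_Mu$.

\begin{claim}\label{maxp}
At a point $x$ where $u(x)=m$,
\begin{equation}\label{maxineq}
\kappa(\tau(x)+c)^2-f(x)\le C\big(m^{2-N}+m^{-2N}\big)+C_1\|X\|_{L^\infty}^2,
\end{equation}
where $C_1$ depends only on the limiting metric. In particular, for every $m_0>0$, the solutions with $m\ge m_0$ satisfy $|c|\le C(m_0)$.
\end{claim}

\begin{proof}
We have $\triangle_gu(x)\ge0$. Divide the first equation of \eqref{sys} at $x$ by $m^{N-1}$ and apply \eqref{lame}.
\end{proof}

\begin{claim}\label{upper}
If $q$ is admissible for the limit and the sizes are bounded, then $m\le C$.
\end{claim}

\begin{proof}
Suppose that $m\to\infty$ along a subsequence. Since $\int_Mu^Ndv_g\le C$, we have $\|u^N\|_{L^{2n}}\le Cm^{N-\frac1{n-2}}$. By \eqref{lame}, the same bound holds for $\|\Lg W\|_{L^\infty}$. We discard the nonnegative term containing $c$, and find on the set $\{u>m/2\}$ that
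\[
\triangle_gu\le C\delta\,m^{N-1},\qquad\text{where }\ \delta=\max_Mf^++m^{-\frac2{n-2}} .
\]
The function $(u-m/2)^+$ satisfies this inequality weakly on all of $M$. The local estimate for subsolutions \cite[Theorem 8.17]{GT}, on a small ball of radius $r$ centered at a maximum point, gives
\[
\frac m2\le C_2\,r^{-n/q}\|u\|_{L^q}+C_2\,r^2\delta\,m^{N-1}.
\]
Choose $r^2=(4C_2\delta m^{N-2})^{-1}$. This is allowed, since $\delta m^{N-2}\ge m^{\frac2{n-2}}\to\infty$. As $(N-2)n/2=N$, we obtain
\[
m\le C\,\delta^{\frac n{2q}}\,m^{N/q}.
\]
This is absurd if $q>N$. It is also absurd if $q=N$, because admissibility then gives $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
By Claim \ref{upper}, $u\le C$. In case (a), both $m$ and $\int_Mu\,dv_g$ are then bounded away from zero, and $c$ is bounded by Claim \ref{maxp}. In case (b), we integrate the first equation. Since $U$ and $\Lg W$ are orthogonal in $L^2$,
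\[
m^{-N-1}\int_M\big(b+|U|_g^2\big)\,dv_g\le C\int_Mu\,dv_g .
\]
So in both cases $|c|\le C$ and $\int_Mu\,dv_g\ge1/C$. It follows that $\triangle_gu+Cu\ge0$. The weak Harnack inequality \cite[Theorem 8.18]{GT} and the connectedness of $M$ give $\min_Mu\ge1/C$. Both $\triangle_gu$ and $\Dg W$ are now bounded in $L^\infty$. Thus $(u,W)$ is bounded in $W^{2,p}$ for every $p<\infty$, and we can pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}]
For $t\in[0,1]$, consider the coefficients
\[
(th,\ t\tau,\ tf,\ tb+1-t,\ tU,\ tX,\ tY)
\]
with the same metric. Their solutions are the fixed points of the map $\mathcal T_{t,c}$, defined on positive continuous functions by
\[
\mathcal T_{t,c}(u)=(a\triangle_g+1)^{-1}\Big[u-thu+\big(tf-\kappa(t\tau+c)^2\big)u^{N-1}+\frac{tb+1-t+t^2|U+\Lg W|_g^2}{u^{N+1}}\Big],
\]
where $\Dg W=u^NX+Y$. By Claim \ref{maxp}, if $c_1$ is large, then for every $t$ all the solutions with $c=c_1$ have size less than $v$. By case (b) of Theorem \ref{compact}, there is $A>1$ such that $1/A<u<A$ for all solutions with $t\in[0,1]$, $|c|\le c_1$ and size at most $v$. Set
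\[
\mathcal O=\Big\{u\in C^0(M):\ 1/A<u<A,\ \int_Mu^qdv_g<v\Big\}.
\]
The map $(t,c,u)\mapsto\mathcal T_{t,c}(u)$ is continuous and compact on $[0,1]\times[-c_1,c_1]\times\overline{\mathcal O}$. For $c=c_1$ it has no fixed point on $\partial\mathcal O$.

At $t=0$ and $c=c_1$ the equation is $a\triangle_gu+\kappa c_1^2u^{N-1}=u^{-N-1}$. By the maximum principle its only solution is a constant. The linearization at this solution is $a\triangle_g$ plus a positive constant, so it is invertible. Hence the Leray-Schauder degree of $I-\mathcal T_{1,c_1}$ in $\mathcal O$ equals $\pm1$.

By the Leray-Schauder continuation principle \cite{LS}, there is a connected set of fixed points of $\mathcal T_{1,c}$ in $\overline{\mathcal O}\times[-c_1,c_1]$ that meets $\{c=c_1\}$ and also meets $\{c=-c_1\}$ or $\partial\mathcal O\times[-c_1,c_1]$. A fixed point on $\partial\mathcal O$ has size $v$. On this set of solutions the $C^0$ and $C^\infty$ topologies agree, by elliptic regularity. The last assertion follows by applying the first to $-\tau$, with the other coefficients unchanged.
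\end{proof}

\section{Proof of the existence results}\label{existence}

The energy and momentum densities of a pair $(g,K)$ are
\[
\mu=\tfrac12\big(R_g+(\tr_gK)^2-|K|_g^2\big),\qquad J=\dv_gK-d\tr_gK .
\]
Let $\DD(M)$ be the space of smooth pairs satisfying the strict dominant energy condition $\mu>|J|_g$. It is open in a Fr\'echet space, so its connected components are open and path-connected. We call a pair \emph{expanding} if $\tr_gK>0$ everywhere, and \emph{contracting} if $\tr_gK<0$ everywhere. Let $\DD_+$ and $\DD_-$ be the unions of the components of $\DD(M)$ that contain expanding and contracting pairs respectively. We say that $M$ is \emph{irreversible} if $\DD_+\cap\DD_-=\emptyset$.

\begin{prop}\label{irrev}
The manifold $M$ is irreversible in each of the following cases:
\begin{enumerate}
\item $M$ is spin, and is enlargeable or has nonzero $\alpha$-invariant;
\item $M$ is oriented, $n\in\{3,5,6\}$, and $M$ carries no metric of positive scalar curvature;
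\item $M$ is oriented, $n=4$, $b^+(M)\ge2$, and $M$ has a nonzero Seiberg-Witten invariant.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{obstruction}. We first draw its consequence.

\begin{theo}\label{exist}
If $M$ is irreversible, then statement {\rm(ii)} of Theorem \ref{main} holds, and there are at least two solutions when $V(\psi)>0$.
\end{theo}

\begin{proof}
For $\ve>0$, consider \eqref{sys} with the coefficients \eqref{phys}, except that $b=\pi^2+\ve$. This amounts to adding a little dust at rest. To a solution $(u,W,c)$ we associate $(\tilde g,\tilde K,\tilde\psi,\tilde\pi)$ by \eqref{ansatz}, with $u$ in place of $\vp$ and $\tau+c$ in place of $\tau$. The densities of $(\tilde g,\tilde K)$ are
\[
2\mu=\tilde\pi^2+|\nabla\psi|_{\tilde g}^2+2V(\psi)+\ve u^{-2N},\qquad J=\tilde\pi\,d\psi .
\]
Therefore
\begin{equation}\label{dec}
\mu-|J|_{\tilde g}\ge V(\psi)+\tfrac12\ve u^{-2N}>0,
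\end{equation}
and the solutions are mapped continuously into $\DD(M)$.

Let $\Gamma$ be given by Theorem \ref{branch}, with $c_1>\max_M|\tau|$. Since $\tr_{\tilde g}\tilde K=\tau+c$, a solution with $c=c_1$ is expanding. As $\Gamma$ is connected, its image lies in $\DD_+$. A solution with $c=-c_1$ would be contracting, so $\Gamma$ contains none. Hence $\Gamma$ contains a solution of size $v$, and the image of this solution is in $\DD_+$. Starting from $-c_1$, we find in the same way a solution of size $v$ whose image is in $\DD_-$.

We now let $\ve\to0$. By case (a) of Theorem \ref{compact}, both solutions converge smoothly, along a subsequence, to solutions of \eqref{CDv}. If $V(\psi)>0$, then by \eqref{dec} the limits are still mapped into $\DD(M)$. The sets $\DD_+$ and $\DD_-$ are closed in $\DD(M)$ and disjoint, so the two limits are distinct.
\end{proof}

Theorem \ref{four} follows. So does the implication (i)$\Rightarrow$(ii) of Theorem \ref{main}, because a simply connected manifold of dimension $n\ge5$ without positive scalar curvature is spin and has nonzero $\alpha$-invariant \cite{GL,Sto}. The converse implication and the last assertion of Theorem \ref{main} are contained in Proposition \ref{nonex}.

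\section{Expanding and contracting data -- Proof of Proposition \ref{irrev}}\label{obstruction}

Case (1) is due to Gl\"ockle \cite{Glo1,Glo2}. He proves that, under these assumptions, the pairs $(g,\lambda g)$ and $(g,-\lambda g)$ with $\lambda$ large lie in different components of $\DD(M)$. To see that this is irreversibility, let $(g,K)\in\DD(M)$ be expanding. Replacing $K$ by $K+\lambda g$ with $\lambda\ge0$ increases $\mu$ and leaves $J$ unchanged. For $\lambda$ large we can then deform $K$ to $0$ and $g$ to any given metric. So $\DD_+$ is a single component, and likewise $\DD_-$.

In cases (2) and (3) we argue by contradiction. Suppose that a path $(g_s,K_s)_{s\in[0,1]}$ in $\DD(M)$ is contracting at $s=0$ and expanding at $s=1$. Since $\DD(M)$ is open, we may take it smooth in $s$ and constant near the endpoints. Fix $\beta>0$ such that $\mu-|J|\ge2\beta$ along the path. For a metric $\gamma$ we write
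\[
\mathcal Q_\gamma(w)=\int\Big(|\nabla w|_\gamma^2+\frac12R_\gamma w^2\Big)dv_\gamma .
\]
We use two standard facts. First, if $\mathcal Q_\gamma$ is positive definite on a closed manifold of dimension at least $3$, then so is the conformal Laplacian, and the manifold carries positive scalar curvature. Second, by \cite{GL} and Perelman's work (see \cite{MT}), a closed connected oriented $3$-manifold carries positive scalar curvature if and only if it is a connected sum of spherical space forms and copies of $S^2\times S^1$, that is, if and only if it has no aspherical prime summand.

\subsection{Dimensions $3$, $5$ and $6$}

On $M\times[0,L]$, consider the metric $g_{t/L}+dt^2$ and the tensor $K_{t/L}$, extended by zero in the $t$ direction. Their densities differ from those of $(g_{t/L},K_{t/L})$ by $O(1/L)$. They therefore satisfy the strict dominant energy condition when $L$ is large. The two boundary components are totally geodesic. Their null expansion in the direction $\partial_t$ is thus $\tr K$, which is negative at $t=0$ and positive at $t=L$.

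Since $n+1\le7$, the existence theorem of Andersson-Metzger and Eichmair \cite{AM,Eic} (see also \cite{AEM}) gives a closed embedded stable marginally outer trapped hypersurface $\Sigma$ homologous to $M\times\{0\}$. By the inequality of Galloway-Schoen \cite{GS}, stability and the strict dominant energy condition imply that $\mathcal Q$ is positive definite on $\Sigma$. So $\Sigma$ carries positive scalar curvature.

Let $n=3$. Then $M$ has an aspherical summand $M'$. Projecting to $M$ and collapsing the other summands gives a map $\Sigma\to M'$ of degree one. On each component of $\Sigma$ this map factors, up to homotopy, through the classifying space of the fundamental group. That group is a free product of finite groups and copies of $\mathbb Z$, so its third rational homology vanishes. The degree is therefore zero, a contradiction.

Let $n=5$ or $6$. R\"ade \cite[Proposition 6.4]{Rad} proves that if a closed connected oriented manifold $M$ of dimension at least $5$ has no metric of positive scalar curvature, then neither has any closed embedded hypersurface separating the two ends of $M\times[0,1]$. This is again a contradiction, and case (2) is proved.

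\subsection{Dimension $4$}

The previous argument cannot work here. If $M$ is the quintic, then $M\times\RR$ does contain a separating hypersurface of positive scalar curvature (see \cite{Ros}). We shall instead sweep out $M$ itself by hypersurfaces of positive scalar curvature, and follow the invariant $b^+$ of the region that they bound.

For $\ve\in(0,1)$ and $(g,K)=(g_s,K_s)$, let $F=F_s$ solve the regularized Jang equation of Schoen and Yau \cite{SY}:
\begin{equation}\label{jang}
\Big(g^{ij}-\frac{F^iF^j}{1+|\nabla F|_g^2}\Big)\Big(\frac{\nabla_i\nabla_jF}{\sqrt{1+|\nabla F|_g^2}}+K_{ij}\Big)=\ve F .
\end{equation}
The maximum principle gives
\begin{equation}\label{height}
\min_M\tr_gK\le\ve F\le\max_M\tr_gK
\end{equation}
and, as in \cite{SY}, a bound on $\nabla F$ for fixed $\ve$. The linearized operator is invertible. By the continuity method the solution exists, is unique, and depends smoothly on $s$.

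Let $\gamma=g+dF^2$ be the metric of the graph of $F$ in $M\times\RR$. Set $\rho=(1+|\nabla F|_g^2)^{-1/2}$, let $\nu=\rho(\nabla F-\partial_z)$ be the downward unit normal, and let $A$ be the second fundamental form. Then
\begin{equation}\label{graph}
|\nabla F|_\gamma^2=1-\rho^2,\qquad\nabla_\gamma^2F=\rho A,\qquad\rho\,dv_\gamma=dv_g .
\end{equation}
By \eqref{jang} and \eqref{height}, the mean curvature of the graph is bounded independently of $s$ and $\ve$. The graphs are therefore uniformly almost minimizing boundaries. The ambient dimension is $5\le7$, so they satisfy uniform local $C^{1,\eta}$ estimates \cite[Appendix A]{Eic}. Schauder theory applied to \eqref{jang} gives uniform estimates of all orders. Thus $\gamma$ has bounded geometry, and $A$, $\rho$ and each of their derivatives are bounded, uniformly in $s$ and $\ve$.

Regard $\theta=\ve F$ as a function on $M\times\RR$ that is constant on vertical lines. It is the null expansion of the vertical translates of the graph. The variation formula for the expansion (\cite[(2.25)]{SY}, \cite[Section 2.2]{AEM}) provides a vector field $Z$ on the graph such that
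\[
\tfrac12R_\gamma+\dv_\gamma Z-|Z|_\gamma^2=\mu+J(\nu)+\tfrac12|A+K|_\gamma^2+\nu(\theta)-\theta\big(\tr_gK-\tfrac12\theta\big).
\]
Here $\nu(\theta)=\ve\rho|\nabla F|_g^2\ge0$. Fix $\delta>0$ such that $\delta(|\tr_{g_s}K_s|+\delta)\le\beta$ for all $s$, and such that $\delta<|\tr_{g_s}K_s|$ for $s=0$ and $s=1$. We multiply the identity by $w^2$ and integrate by parts, which gives
\begin{equation}\label{band}
\mathcal Q_\gamma(w)\ge\beta\int w^2dv_\gamma\qquad\text{for all $w$ supported in }\{|F|\le\delta/\ve\}.
\end{equation}

We shall choose $T$ large in terms of $\beta$, then $\rho_0>0$ small, and finally $\ve$ small. We call $z\in\RR$ a \emph{neck level} at time $s$ if
\[
|z|+T+1\le\delta/\ve\qquad\text{and}\qquad\rho<\rho_0\ \text{ on }\{|F_s-z|\le T+1\}.
\]
This last set is allowed to be empty.

\begin{claim}\label{necks}
Given $T$ and $\rho_0$, if $\ve$ is small enough, there is a neck level for every $s$.
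\end{claim}

\begin{proof}
By \eqref{graph}, $\int_M\rho\,dv_\gamma\le C$. The interval $[-\delta/\ve,\delta/\ve]$ contains at least $1/(C\ve)$ disjoint intervals $[z-T-2,z+T+2]$. For one of them, the integral of $\rho$ over $\{|F-z|\le T+2\}$ is at most $C\ve$. Suppose that $\rho\ge\rho_0$ at some point of $\{|F-z|\le T+1\}$. Since $\nabla\rho$ is bounded and $|\nabla F|_\gamma\le1$, we have $\rho\ge\rho_0/2$ on a ball of radius $\rho_0/C$ contained in $\{|F-z|\le T+2\}$. The integral is then at least $\rho_0^5/C$, which is impossible for small $\ve$.
\end{proof}

\begin{claim}\label{pieces}
If $T$ is large and $\rho_0$ is then small enough, the following hold.
\begin{enumerate}
\item A neck level $z$ is a regular value of $F$, and $Y=\{F=z\}$ carries positive scalar curvature.
\item Let $z<z'$ be neck levels at the same time and let $P=\{z\le F\le z'\}$. If $z'-z\le T$, then $P$ is diffeomorphic to $Y\times[0,1]$. Otherwise $\hat P=P\cup(\partial P\times[0,\infty))$ has a metric $\hat\gamma$, which is a product on $\partial P\times[0,\infty)$, such that $\mathcal Q_{\hat\gamma}(w)\ge\frac\beta4\int w^2dv_{\hat\gamma}$ for all compactly supported $w$.
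\end{enumerate}
\end{claim}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ with $\rho_0$, for fixed $T$, uniformly in $s$, $\ve$ and $z$. By interpolation, each derivative of $\rho$ is $o(1)$ on $\{|F-z|\le T\}$. By \eqref{graph}, on this set $|\nabla F|_\gamma=1+o(1)$, and $\nabla_\gamma^2F$ is $o(1)$ together with each of its derivatives. The flow of $\nabla F/|\nabla F|_\gamma^2$ thus identifies the set with $Y\times[-T,T]$. In these coordinates $\gamma$ differs from the product $\gamma|_Y+dt^2$ by $o(1)$ in $C^2$.

Apply \eqref{band} to $w(y)\cos(\pi t/2T)$, where $w$ is a function on $Y$. We obtain
\begin{equation}\label{slice}
\mathcal Q_{\gamma|_Y}(w)\ge\Big(\beta-\frac{\pi^2}{4T^2}-o(1)\Big)\int_Yw^2\ge\frac\beta2\int_Yw^2 .
\end{equation}
This proves (1). The first part of (2) is also clear.

Assume $z'-z>T$. Define $\hat\gamma$ by interpolating between $\gamma$ and the product metric in the unit collar of $\partial P$, and by the product metric on the ends. Choose functions with $\chi_0^2+\chi_1^2=1$ and $|\nabla\chi_i|\le C/T$, where $C$ is an absolute constant, as follows: $\chi_0$ is supported in $P$, and $\chi_1$ is supported in the union of the ends and the collar of width $T/2$. On the support of $\chi_0$ the metric $\hat\gamma$ is $o(1)$-close to $\gamma$, and \eqref{band} applies. On the support of $\chi_1$ it is $o(1)$-close to a product, and \eqref{slice} applies. Hence
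\[
\begin{aligned}
\mathcal Q_{\hat\gamma}(w)&=\mathcal Q_{\hat\gamma}(\chi_0w)+\mathcal Q_{\hat\gamma}(\chi_1w)-\int\big(|\nabla\chi_0|^2+|\nabla\chi_1|^2\big)w^2\\
&\ge\Big(\frac\beta2-\frac C{T^2}-o(1)\Big)\int w^2 .\qedhere
\end{aligned}
\]
\end{proof}

We now fix $T$, $\rho_0$ and $\ve$. For a compact domain $\Omega\subset M$, let $b^+(\Omega)$ be the maximal dimension of a positive definite subspace for the intersection form on $H_2(\Omega;\QQ)$.

\begin{claim}\label{bplus}
For each $s$, the integer $b^+(\{F_s\ge z\})$ is the same for all neck levels $z$.
\end{claim}

\begin{proof}
Let $Y$ be a union of finitely many level sets at neck levels. By Claim \ref{pieces}, each component of $Y$ is a connected sum of spherical space forms and copies of $S^2\times S^1$. So $H_2(Y;\QQ)$ is spanned by embedded spheres, and these have self-intersection zero in $M$. By Fintushel-Stern \cite[Lemma 5.1]{FS}, if $b^+(M)\ge2$ and $M$ contains an embedded sphere of self-intersection zero whose class is not torsion, then all the Seiberg-Witten invariants of $M$ vanish. The map $H_2(Y;\QQ)\to H_2(M;\QQ)$ is therefore zero, and so is its dual $H^2(M;\QQ)\to H^2(Y;\QQ)$.

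By Poincar\'e duality, the sequence
\[
H_2(M\setminus Y;\QQ)\longrightarrow H_2(M;\QQ)\longrightarrow H^2(Y;\QQ)
\]
is exact, so its first map is onto. Classes coming from different pieces of $M\setminus Y$ are orthogonal. Hence $b^+(M)$ is the sum of the $b^+$ of these pieces.

Let $z<z'$ be neck levels and $P=\{z\le F\le z'\}$. Cutting $M$ first at the level $z$ and then at both levels, we get
\[
b^+(\{F\ge z\})=b^+(\{F\ge z'\})+b^+(P).
\]
If $P$ is a product, then $b^+(P)=0$. Otherwise $b^+(P)=0$ by Claim \ref{pieces} and Proposition \ref{vanish} below.
\end{proof}

A neck level at time $s$ remains a neck level at nearby times, and the corresponding domains are isotopic. The integer of Claim \ref{bplus} is therefore locally constant in $s$, and hence constant. By \eqref{height} and the choice of $\delta$, we have $F_0<-\delta/\ve$ and $F_1>\delta/\ve$ everywhere. The integer is thus $0$ at $s=0$ and $b^+(M)\ge2$ at $s=1$. This contradiction proves case (3). \qed

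\section{Instability and non-existence results}\label{sharp}

We show here that the constant $c$ has to be left free if stability is to hold for all data, and that the hypothesis on $M$ cannot be replaced by a hypothesis on the sign of the Yamabe invariant.

\subsection{Instability when the mean curvature is prescribed}

\begin{prop}\label{unstable}
Let $M$ be irreversible and $V\ge0$. For every $g$ and all physics data $D$, there are constants $c_\alpha\to c_*\in\RR$ and solutions $(\vp_\alpha,W_\alpha)$ of \eqref{CD}, with mean curvature $\tau+c_\alpha$, such that $\max_M\vp_\alpha\to\infty$. Moreover
\[
\min_M\big(\kappa(\tau+c_*)^2-2V(\psi)\big)\le C(g)\,\|\nabla\tau\|_{L^\infty}^2 .
\]
\end{prop}

\begin{proof}
Fix $q>N$ and apply Theorem \ref{exist} with $v_\alpha\to\infty$. Then $\max_M\vp_\alpha\to\infty$. By Claim \ref{maxp} the sequence $(c_\alpha)$ is bounded, so a subsequence converges. The inequality is the limit of \eqref{maxineq}.
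\end{proof}

In vacuum the inequality reads $\min_M|\tau+c_*|\le C(g)\|\nabla\tau\|_{L^\infty}$. In this sense the solutions of large size are far from having constant mean curvature, unless $\tau$ itself is constant.

\subsection{Non-existence on manifolds of positive scalar curvature}

\begin{prop}\label{nonex}
Let $M$ carry a metric of positive scalar curvature, and let $q\ge N$. Take $V=0$ and $\psi=\pi=0$. There is a nonempty open set of data $(g,\tau,\sigma,v)$, with $g$ of negative Yamabe invariant and $\tau$ changing sign, for which \eqref{CDv} has no solution.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{there is a scalar-flat metric $g$ that has no conformal Killing field, is not Ricci-flat, and is a limit of metrics of negative Yamabe invariant.}

Take disjoint balls $B_1,B_2,B_3$. By \cite{GL}, there is a metric $g_+$ of positive scalar curvature that is round on $B_1$. By \cite{BCS}, after a small perturbation near $B_2$, it has no conformal Killing field on any open subset of $B_2$. By \cite{Loh}, we can modify $g_+$ inside $B_3$ to get a metric $g_-$ of negative total scalar curvature.

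Along the segment from $g_+$ to $g_-$, the first eigenvalue of the conformal Laplacian passes from positive to negative values. At the infimum of the parameters where it is negative, it vanishes. Let $g$ be a scalar-flat metric conformal to the corresponding metric. It is a limit of metrics of negative Yamabe invariant. It has no conformal Killing field, since such a field would vanish on $B_2$, and hence everywhere. If $g$ were Ricci-flat, it would be real analytic and conformally flat on $B_1$, and hence flat. It would then have local Killing fields in $B_2$, which is excluded.

\medskip
\noindent\textbf{Step 2:} \emph{there is a function $\xi$ of mean zero such that the solution of $\Dg W_\xi=-\kappa\nabla\xi$ satisfies}
\begin{equation}\label{gap}
\int_M|\Lg W_\xi|_g^2\,dv_g<\kappa\int_M\xi^2\,dv_g .
\end{equation}

Given a function $w$, set $\xi=-\triangle_gw$ and solve $\Dg Z=\Ric(\nabla w,\cdot)$. The trace-free Hessian of $w$ is $\frac12\Lg dw$, and its divergence is $\kappa\nabla\xi+\Ric(\nabla w,\cdot)$. Hence $W_\xi=\frac12dw+Z$. Bochner's formula and an integration by parts give
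\[
\int_M|\Lg W_\xi|_g^2\,dv_g=\kappa\int_M\xi^2\,dv_g+\int_M\Ric(\nabla w,\nabla w)\,dv_g+\int_M|\Lg Z|_g^2\,dv_g .
\]
The Ricci tensor is trace-free and not identically zero. So there is a local coordinate $x^1$ with $\Ric(\nabla x^1,\nabla x^1)<0$ on the support of some cut-off function $\chi\not\equiv0$. Take $w=\lambda^{-1}\chi\cos(\lambda x^1)$ and let $\lambda\to\infty$. Then $\nabla w$ tends weakly to $0$ in $L^2$, so $Z\to0$ in $H^1$. The Ricci term tends to $\frac12\int_M\chi^2\Ric(\nabla x^1,\nabla x^1)\,dv_g<0$. This proves \eqref{gap} for large $\lambda$.

\medskip
\noindent\textbf{Step 3:} \emph{conclusion.}

Take $\sigma=0$, $\tau=\ve\xi$ and $v=\mathrm{Vol}_g(M)$. Suppose that \eqref{CDv} has a solution $(\vp_\ve,W_\ve,c_\ve)$ for a sequence $\ve\to0$. By Theorem \ref{stab}, a subsequence converges to a solution of $a\triangle_g\vp+\kappa c^2\vp^{N-1}=0$ of size $v$. Integrating this equation gives $c=0$, and then $\vp\equiv1$. Therefore $\vp_\ve\to1$ uniformly and $W_\ve/\ve\to W_\xi$ in $C^1$. Integrating the first equation of the system, we have
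\[
\kappa\int_M(\ve\xi+c_\ve)^2\vp_\ve^{N-1}dv_g=\int_M|\Lg W_\ve|_g^2\,\vp_\ve^{-N-1}dv_g .
\]
Since $\xi$ has mean zero, the left-hand side is at least $(1+o(1))\,\ve^2\kappa\int_M\xi^2dv_g$. The right-hand side is $(1+o(1))\,\ve^2\int_M|\Lg W_\xi|_g^2dv_g$. This contradicts \eqref{gap}.

So there is no solution for small $\ve>0$. By Theorem \ref{stab}, non-existence is an open condition on $(g,\tau,\sigma,v)$. By Step 1, it holds for some nearby metrics of negative Yamabe invariant.
\end{proof}

For the data of Proposition \ref{nonex} with $\sigma\not\equiv0$, Theorem \ref{alt} shows that \eqref{CD} itself has a solution. This gives an open set of solvable vacuum data with negative Yamabe invariant and sign-changing mean curvature.

\section{A vanishing result for Seiberg-Witten invariants}\label{SW}

The following result was used in Claim \ref{bplus}. It is a version of Witten's vanishing argument \cite{Wit} in which positivity is assumed only on a part of the manifold, and only in a spectral sense. We refer to \cite{Mor} for the Seiberg-Witten equations.

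\begin{prop}\label{vanish}
Let $M$ be a closed connected oriented $4$-manifold with $b^+(M)\ge2$, and let $P\subset M$ be a compact domain with $b^+(P)>0$. Assume that $\hat P=P\cup(\partial P\times[0,\infty))$ has a metric $\hat\gamma$, which is a product on the ends, such that for some $\beta_0>0$
\[
\mathcal Q_{\hat\gamma}(w)\ge\beta_0\int w^2dv_{\hat\gamma}\qquad\text{for all compactly supported }w .
\]
Then all the Seiberg-Witten invariants of $M$ vanish.
\end{prop}

\begin{proof}
By \cite{APS}, the space of self-dual harmonic $2$-forms in $L^2(\hat P)$ has dimension $b^+(P)$. Let $\omega\ne0$ be such a form. It is closed, and it decays exponentially on the ends together with its derivatives. There we have $\omega=d\zeta$, where $\zeta=-\int_t^\infty\iota_{\partial_t}\omega\,dt'$ also decays exponentially.

Let $P_L=P\cup(\partial P\times[0,L])$. Cutting off $\zeta$ in $\partial P\times[L-1,L]$, we obtain closed forms $\omega_L$ that are supported in $P_L$ and satisfy $\|\omega_L-\omega\|_{L^2}\le Ce^{-L/C}$. Their class in the compactly supported cohomology of $\hat P$ does not depend on $L$. Give $M$ the metric obtained by gluing $P_{2L}$ to a fixed metric on $\overline{M\setminus P}$ that is a product near the boundary. The forms $\omega_L$ then define a fixed class $\Theta\in H^2(M;\RR)$.

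Fix a $\mathrm{spin}^c$ structure, with first Chern class $c_1$. Let $\omega_0$ be the product of $\omega$ with a compactly supported cut-off function, chosen so that $I=\int\langle\omega_0,\omega\rangle\ne0$. Fix a small real number $\lambda$ such that
\begin{equation}\label{generic}
2\pi\,c_1\cdot\Theta\ne-\lambda I .
\end{equation}
For large $L$, suppose that $(A,\Phi)$ solves the perturbed equations
\[
D_A\Phi=0,\qquad F_A^+=\mathfrak q(\Phi)+i\lambda\omega_0,
\]
where $\mathfrak q$ is the usual quadratic map. The scalar curvature is bounded independently of $L$, so the Weitzenb\"ock formula and the maximum principle give $|\Phi|\le C$. The volume is at most $CL$. Hence
\[
\|F_A^+\|_{L^2}^2\le CL,\qquad\|F_A^-\|_{L^2}^2=\|F_A^+\|_{L^2}^2-4\pi^2c_1^2\le CL .
\]

Let $\chi$ be equal to $1$ on $P_L$ and supported in $P_{2L}$, with $|\nabla\chi|\le2/L$. Pairing the Weitzenb\"ock formula with $\chi^2\Phi$, we get
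\[
\int\Big(|\nabla_A(\chi\Phi)|^2+\frac R4|\chi\Phi|^2\Big)\le\int|\nabla\chi|^2|\Phi|^2+C|\lambda|\int|\chi\Phi|^2 .
\]
By Kato's inequality, the left-hand side is at least $\frac12\mathcal Q_{\hat\gamma}(|\chi\Phi|)\ge\frac{\beta_0}2\int|\chi\Phi|^2$. The constant in front of $|\lambda|$ depends only on $\omega_0$, so for small $\lambda$ we can absorb the last term. We obtain $\int_{P_L}|\Phi|^2\le C/L$.

Since $\omega$ is self-dual, $\|\omega_L^-\|_{L^2}\le Ce^{-L/C}$. Therefore, as $L\to\infty$,
\[
2\pi\,c_1\cdot\Theta=\int_MiF_A\wedge\omega_L=-\lambda I+O\big(L^{-1}\big)+O\big(L^{1/2}e^{-L/C}\big).
\]
This contradicts \eqref{generic} when $L$ is large. The perturbed equations then have no solution. Since $b^+(M)\ge2$, the invariant does not depend on the metric or on the perturbation, so it vanishes.
\end{proof}

\end{document}
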